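\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\SSS}{\mathsf S}
\newcommand{\AAA}{\mathsf A}
\newcommand{\age}{\mathsf{age}}
\newcommand{\XC}{\mathcal X}
\newcommand{\TC}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\fl}{\mathfrak f_0}

\begin{document}
\title[Sharp bounds for linear groups of bounded deviation]
{Sharp dimension bounds for finite linear groups generated by elements of bounded deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick and Tiep bounded the dimension of a finite irreducible linear group generated by elements of squared deviation at most $C$, apart from two natural families. We determine the exact maximum for every $C\geq 4$, and describe the groups of dimension greater than $2C$. The main ingredient is an optimal bound for character ratios: except for $SL_2(5)$ and alternating groups, Gluck's constant $19/20$ can be replaced by $3/4$, also for outer automorphisms. We deduce the exact dimension bound for groups generated by elements of age at most $A$, for every $A\geq 5$.
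\end{abstract}

\maketitle

\section{Introduction}
Let $V=\CC^d$ and let $G<GL(V)$ be a finite irreducible subgroup. The distance of $g\in G$ from the scalars is measured by its \emph{deviation} $d_2(g)$, where
$$d_2(g)^2=2(d-|\Tr(g)|).$$
The study of groups generated by elements of small deviation arose from work of Koll\'ar and Larsen \cite{KL} on quotients of Calabi--Yau varieties. Say that $\XC\subseteq G$ generates $G$ \emph{up to scalars} if $G=Z(G)\langle\XC\rangle$. Guralnick and Tiep \cite[Theorem 1.1]{GT} proved that if $C\geq4$ and $d_2(g)^2\leq C$ on such a set, then
$$d\leq\max\{4C^2/63,\ 40C\},$$
unless $G$ is as in (ii) or (iii) below. They also gave examples with $d$ close to $C^2/16$.

Our first result replaces their bound by the exact one, for all $C\geq 4$. Put $\omega=(3+\sqrt5)/2=2.618\ldots$ and
$$\fl(C)=\begin{cases}
8,&4\leq C<16/\omega,\\
16,&16/\omega\leq C<8,\\
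\max\{\lfloor C/4\rfloor^2,\ 2\lfloor\omega C/2\rfloor\},&C\geq8.
\end{cases}$$
Thus $\fl(C)\leq\max\{C^2/16,\omega C\}$, and $\fl(C)=\lfloor C/4\rfloor^2$ for $C\geq48$.

\begin{theor}\label{main1}
Let $C\geq4$, and let $G<GL(V)$ be a finite irreducible subgroup generated up to scalars by elements $g$ with $d_2(g)^2\leq C$. Then one of the following holds.

{\rm (i)} $d\leq\fl(C)$.

{\rm (ii)} $Z(G)\times\AAA_{d+1}\leq G\leq(Z(G)\times\AAA_{d+1})\cdot2$, and $V$ is the deleted permutation module of $\AAA_{d+1}$.

{\rm (iii)} $G$ induces $\AAA_m$ or $\SSS_m$ on the summands of a decomposition $V=V_1\oplus\dots\oplus V_m$ with $\dim V_i\leq C/4$.

\noindent For every $C\geq4$ there is such a group with $d=\fl(C)$ that satisfies neither {\rm(ii)} nor {\rm(iii)}.
\end{theor}

In fact the groups can be described as soon as $d$ exceeds a linear bound.

\begin{theor}\label{main2}
Let $G$ be as in Theorem \ref{main1}, and assume that $d>2C$. Then one of the following holds.

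{\rm (a)} $V=V_1\otimes\dots\otimes V_k$, and $G$ has normal subgroups $L_i$, irreducible on $V_i$ and trivial on the other factors, with $G/Z(G)\leq\prod_i\Aut(L_i)$. For each $i$, either $L_i\cong\AAA_{n_i}$ with $n_i\geq10$ and $V_i$ extends to $\SSS_{n_i}$, or $L_i\cong SL_2(5)$ and $\dim V_i=2$. The latter can occur only if $d\leq\omega C$.

{\rm (b)} $G$ permutes the summands of a decomposition $V=\bigoplus_j V_j$ as $\AAA_n$ or $\SSS_n$ permutes the $k$-subsets of an $n$-set, where $n\geq9$, $1\leq k<n/2$ and $\binom{n-2}{k-1}\dim V_j\leq C/4$.
\end{theor}

The constant $2$ is optimal: the tensor powers of the Weyl group $W(E_8)$ have $d=2C$. Both theorems rest on the following bound.

\begin{theor}\label{main3}
Let $L<GU(V)$ be a finite irreducible quasi-simple group, and let $g\in GU(V)$ be a non-scalar element normalizing $L$. Then
$$|\Tr(g)|\leq\tfrac34\,d,$$
unless $L\cong SL_2(5)$, $d=2$ and $|\Tr(g)|=(1+\sqrt5)/2$, or $L\cong\AAA_n$ with $n\geq10$ and $V$ extends to $\SSS_n$.
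\end{theor}

Equality holds for the reflections of $W(E_8)$. The bound used in \cite{GT} is $19/20$, for $g\in L$; it is due to Gluck \cite{G} and Gluck--Magaard \cite{GM}. Gluck has better constants for large fields and for unipotent elements. The later exponential bounds \cite{BLST}, \cite{LT} are much stronger asymptotically, but their constants do not yield $3/4$ for elements of small support over small fields.

If $g$ has eigenvalues $e^{2\pi ir_j}$ with $0\leq r_j<1$, then $\age(g)=\sum_j r_j$. Groups generated by elements of age at most $1$ are treated in \cite[Theorem 1.4]{GT}. For larger ages we obtain:

\begin{corol}\label{main4}
Let $A\geq5$, and let $G<GL(V)$ be a finite irreducible subgroup generated up to scalars by elements having a scalar multiple of age at most $A$. Then $d\leq\lfloor2A\rfloor^2$, or $G$ is as in Theorem \ref{main1}{\rm(ii)}, or as in Theorem \ref{main1}{\rm(iii)} with $2A$ in place of $C/4$. The bound is optimal for every $A\geq5$.
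\end{corol}

We do not determine the exact bound for $1<A<5$.

To prove Theorem \ref{main3}, we write $\Tr(g)/d$ as the average normalized trace of the conjugates of $g$, compressed to one eigenspace of a long root subgroup $X$. Each term is controlled by the relative position of $X$ and its image, hence by a subgroup of small rank. Restriction to the unipotent radical of $N(X)$ is a classical device, see \cite{LaS}, \cite{G}. We use the classification of finite simple groups; the tabulated data that we need for small groups are stated in \S\ref{small}.

\section{Preliminaries}
Finite linear groups are taken to be unitary, and projections to be orthogonal. We write $\tau=\Tr/d$, $\Delta(g)=d-|\Tr(g)|$ and $x^g=g^{-1}xg$. The symbol $\EE$ denotes a uniform average, and $\|T\|_1$ is the sum of the singular values of $T$.

\subsection{Traces and projections}
\begin{lemma}\label{avg}
Let $g\in GU(V)$, let $A<GU(V)$ be finite, and let $P,P'$ be non-zero projections.

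{\rm(i)} $|\tau(g)|^2\leq\EE_{a\in A}\,\tau(a^{-1}a^g)$.

{\rm(ii)} $|\Tr(Pg)|\leq\|PP^g\|_1$. Also $\|PP'\|_1^2\leq\Tr(P)\Tr(PP')$, and $\|PP'\|_1=\Tr(PP')$ if $P$ and $P'$ commute.

{\rm(iii)} If $A$ is irreducible, then $\tau(g)=\EE_{a\in A}\Tr(Pg^a)/\Tr(P)$.
\end{lemma}

\begin{proof}
For the inner product $\tau(y^*x)$, the operator $\EE_ag^a$ is the projection of $g$ onto the commutant of $A$, which contains $1$. Its squared norm is the right side of (i). This proves (i), and (iii) follows by Schur's Lemma. For (ii), use $\Tr(Pg)=\Tr(PgP)=\Tr(gP^gP)$, and apply the Cauchy--Schwarz inequality to the singular values of $PP'$.
\end{proof}

\begin{lemma}\label{s3}
Let $P,P'$ be eigenprojections of two involutions generating $\SSS_3$. If $\Tr(PP')\leq\frac58\Tr(P)$, then $\|PP'\|_1\leq\frac34\Tr(P)$.
\end{lemma}

\begin{proof}
If the two eigenvalues agree, each singular value $s$ of $P'$ on $PV$ is $1$ or $1/2$, so $s=(1+2s^2)/3$. Otherwise $s$ is $0$ or $\sqrt3/2$, so $s=2s^2/\sqrt3$. The mean of $s^2$ is at most $5/8$.
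\end{proof}

\subsection{Deviation and age}
Let $\nu(g)$ be the largest number of orthonormal vectors $v$ with $(gv,v)=0$. It is unchanged when $g$ is multiplied by a scalar.

\begin{lemma}\label{nu}
Let $g\in GU(V)$.

{\rm(i)} $\Delta(g)\geq\nu(g)$ and $\age(g)\geq\nu(g)/4$.

{\rm(ii)} $\nu(g\otimes h)\geq\nu(g)\dim U$ for $h\in GU(U)$.

{\rm(iii)} Let $A<GU(V)$ be finite with $\langle A,A^g\rangle$ abelian, and put $W=\{a^{-1}a^g\mid a\in A\}$. Then $\nu(g)\geq\dim[V,W]$. In particular, $|\tau(g)|\leq\EE_{a\in A}\tau(a^{-1}a^g)$.
\end{lemma}

\begin{proof}
Part (ii) and the bound for $\Delta$ are clear. The function $\frac2\pi(\theta+\sin\theta)-1+\cos\theta$ is non-negative for $\theta\geq0$. Indeed, it vanishes at $0$ and $\pi$, first increases and then decreases in between, and $\theta+\sin\theta\geq\pi$ for $\theta\geq\pi$. Write $g=e^{2\pi iR}$, where $R$ is Hermitian with spectrum in $[0,1)$. It follows that $(Rv,v)\geq1/4$ for each unit vector $v$ with $(gv,v)=0$. As $R\geq0$, we get $\age(g)=\Tr(R)\geq\nu(g)/4$.

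In (iii), $a\mapsto a^{-1}a^g$ is a homomorphism onto $W$. If $v\in[V,W]$ is a common eigenvector of $A$ and $A^g$, then $v$ and $gv$ afford different characters of $A$, so they are orthogonal.
\end{proof}

\subsection{Three criteria}
Here and in \S3, $L$ and $g$ are as in Theorem \ref{main3}, and $S=L/Z(L)$. A bar denotes the induced automorphism of $S$, so $\bar g\neq1$, and a tilde denotes the full preimage in $L$. Let $\alpha(\bar g)$ be the least number of $S$-conjugates of $\bar g$ that generate $\langle S,\bar g\rangle$.

\begin{lemma}\label{crit}
{\rm(i)} $|\Tr(g)|^2\leq|C_S(\bar g)|$.

{\rm(ii)} If $|\tau|\leq b$ on $L\setminus Z(L)$, then $|\tau(g)|^2\leq b+(1-b)/|\bar g^S|$.

{\rm(iii)} If $|\bar g|=2$ and $\alpha(\bar g)\leq8$, or $|\bar g|=3$ and $\alpha(\bar g)\leq5$, then $|\tau(g)|\leq3/4$.
\end{lemma}

\begin{proof}
Part (i) follows from the orthogonality relation $\EE_{x\in L}|\Tr(xg)|^2=1$, and (ii) from Lemma \ref{avg}(i) with $A=L$. By irreducibility, each eigenspace of $g$ has codimension at least $d/\alpha(\bar g)$, cf.\ \cite[Lemma 2.16]{GT}. This gives (iii) for order $2$. For order $3$, if the eigenspaces have dimensions $p_id$, then $p_i\leq4/5$ and $|\tau(g)|^2=(3\sum p_i^2-1)/2\leq13/25$.
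\end{proof}

\section{Proof of Theorem \ref{main3}}

\subsection{Alternating groups}
\begin{propo}\label{alt}
Suppose that $S=\AAA_n$, $n\geq8$, and $|\tau(g)|>3/4$. Then $L=S$, $n\geq10$, $V$ extends to $\SSS_n$, and $\nu(g)\geq2$. Moreover, either $V$ is the deleted permutation module, or $\nu(g)\geq2\lceil\sqrt d\,\rceil$.
\end{propo}

\begin{proof}
If $\bar g$ moves at most three points, it normalizes, but does not centralize, a four-group $K$ of double transpositions. Otherwise there are $i,j$ such that $i,j,\bar g(i),\bar g(j)$ are distinct.

1) Suppose that $L=2\AAA_n$. In the first case $\tau$ vanishes on the non-central elements of $\tilde K\cong Q_8$, and Lemma \ref{avg}(i) gives $|\tau(g)|^2\leq1/2$. In the second case take a fifth point $k$, and let $x$ be a lift of $(ijk)^{\pm1}$ of order $3$. The supports of $x$ and $x^g$ share at most one point. So $x^{-1}x^g$ has order $3$, $5$ or $10$ and lies in a subgroup $2\AAA_6\cong SL_2(9)$. At these elements, faithful irreducible characters of $SL_2(9)$ take values at most a quarter of the degree. Lemma \ref{avg}(i) with $A=\langle x\rangle$ again gives $|\tau(g)|^2\leq1/2$. Hence $L=S$, and we may assume that $g$ is a permutation.

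2) Let $U$ be an irreducible $\SSS_n$-module lying over $V$, and let $w$ be a double transposition. Lemma \ref{nu}(iii), with $A=K$ or $\langle(ij)\rangle$, gives $\nu(g|_U)\geq\dim[U,w]$. If $\dim U=n-1$, then $\nu(g)\geq2$, so $d\geq9$ and we are done.

Assume $\dim U>n-1$. For a transposition $t$ put $P_t=(1-t)/2$ and $\eps=\tau_U(P_t)$, where $\tau_U$ is the normalized trace on $U$. Twisting by the sign, we may assume $\eps\leq1/2$. By Frobenius' content formula, $\tau_U(t)$ increases with the dominance order, so it is at most its value $1-4/n$ at the partition $(n-2,2)$. Thus $\eps\geq2/n$.

Now $\sum_{t'}P_{t'}$ is the scalar $\binom n2\eps$. For the $2(n-2)$ transpositions $t'$ with $\langle t,t'\rangle\cong\SSS_3$ we have $\tau_U(P_tP_{t'})\geq\eps/4$. Hence, for $t'$ disjoint from $t$,
$$\tbinom{n-2}2\tau_U(P_tP_{t'})\leq\tbinom n2\eps^2-\tfrac n2\eps,$$
and so
$$\frac{\dim[U,w]}{\dim U}=2\eps-2\tau_U(P_tP_{t'})\geq2\eps\left(1-\frac{n((n-1)\eps-1)}{(n-2)(n-3)}\right).$$
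The right side is concave in $\eps$. It equals $\delta_n:=\frac{4(n-4)}{n(n-3)}$ at $\eps=2/n$, and is at least $1/3$ at $\eps=1/2$.

Suppose $U=V$. Then $\delta_n<1/4$, so $n\geq15$. Also $d\geq d_0:=n(n-3)/2\geq90$ by \cite{Ra}. Therefore
$$\nu(g)/2\geq(n-4)d/d_0\geq(n-4)\sqrt{d/d_0}\geq1.15\sqrt d\geq\sqrt d+1.$$

3) Suppose $U\neq V$. Then the partition of $U$ is self-conjugate, $\eps=1/2$ and $g\in\AAA_n$. Let $h_i$ be the diagonal hook lengths and $h=\prod h_i\geq4$. By \cite[2.5.13]{JK}, either $\tau(g)=\tau_U(g)$, which has modulus at most $2/3$ by 2), or $|\Tr(g)|\leq(1+\sqrt h)/2$. Some $h_i$ is at least $5$. Counting the standard tableaux that fill the diagonal hooks one after another, we get
$$2d\geq\prod_i\binom{h_i-1}{(h_i-1)/2}\geq2\sqrt h.$$
Thus $|\tau(g)|\leq3/4$, a contradiction.
\end{proof}

\subsection{Root subgroups}
We consider two classes of groups of Lie type over $\FF_q$, $q=p^f$.

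\emph{Class I} consists of $PSL_n(q)$ with $n\geq3$, the orthogonal groups of dimension at least $7$, and the groups of type $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$. We omit $PSL_3(2)$, $PSL_3(4)$, $G_2(2)'$, $G_2(4)$ and ${}^3D_4(2)$. The groups $Sp_{2n}(2^f)$, $n\geq3$, are included as groups of type $B_n$. For $G_2(3^f)$ and $F_4(2^f)$ we require that $\bar g$ preserve the class of long root subgroups.

\emph{Class II} consists of $PSp_{2n}(q)$ with $n\geq2$ and $q$ odd, and $PSU_n(q)$ with $n\geq4$. We regard $PSU_4(2)$ as $PSp_4(3)$, and for $PSU_4(3)$ we require $3\nmid|Z(L)|$.

Root subgroups are always long, of order $q$. We use the following standard facts, cf.\ \cite[\S4]{CKS}. The normalizer of a root subgroup $X$ is parabolic, and its unipotent radical $Q$ is transitive on the root subgroups opposite to $X$. Commutation induces a non-degenerate $\FF_q$-bilinear form on $M=Q/Z(Q)$, with values in $X$. We have $Z(Q)=X$, except in $Sp_{2n}(2^f)$, $F_4(2^f)$ and $G_2(3^f)$, where $Z(Q)$ is a larger elementary abelian group. A Levi complement, extended by the diagonal, field and graph automorphisms fixing $X$, acts faithfully on $M$. So the kernel of $N_{\Aut(S)}(X)$ on $M$ is $Q$.

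We will usually lift the root subgroups isomorphically to subgroups $\hat X<L$ that are permuted by $\langle L,g\rangle$. Then $\widetilde{C_S(X)}$ centralizes $\hat X$. Given the projection $P\neq0$ onto the eigenspace of a non-trivial character of $\hat X$, put $\phi(h)=\Tr(Ph)/\Tr(P)$. By Lemma \ref{avg}(iii),
\begin{equation}\label{mean}
\tau(g)=\EE_{h\in g^L}\,\phi(h).
\end{equation}
Call the lifting \emph{good} if every such $\phi$ vanishes on $\tilde Q\setminus\widetilde{Z(Q)}$.

\begin{lemma}\label{fixed}
Suppose that the lifting is good, $h\in\langle L,g\rangle$ normalizes $X$, and $\bar h\notin Z(Q)$. Then either $\phi(h)=0$, or $[M,h]\neq1$ and $|\phi(h)|^2\leq1/|[M,h]|$.
\end{lemma}

\begin{proof}
If $P^h\neq P$ or $\bar h\in Q$, then $\phi(h)=0$. Otherwise $[M,h]\ne1$, and we apply Lemma \ref{avg}(i) to $\tilde Q$ acting on $PV$. The term $\phi(u^{-1}u^h)$ vanishes unless $h$ fixes the image of $u$ in $M$.
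\end{proof}

\subsection{Groups in Class I}
By the Bruhat decomposition, any two distinct root subgroups are simultaneously conjugate to those of two long roots. We call the pair \emph{collinear}, \emph{orthogonal}, \emph{special} or \emph{opposite} as the angle is $\pi/3$, $\pi/2$, $2\pi/3$ or $\pi$. A collinear pair generates a \emph{line}, an elementary abelian group of order $q^2$ whose non-identity elements are root elements. An orthogonal pair commutes and lies in a long subsystem subgroup of type $A_3$. Every other pair lies in a long subsystem subgroup $H$ of type $A_2$, and all these $H$ are conjugate.

The group $\hat H=[\tilde H,\tilde H]$ is a quotient of $SL_3(q)$. For $q\neq2,4$ this holds because $SL_3(q)$ is the universal cover of $H$, and for $q=4$ because $|Z(L)|$ is odd. For $q=2$ we have $H<SL_4(2)\cong\AAA_8$. Transvections have cycle type $2^4$ and lift to involutions in $2\AAA_8$, so $\hat H\not\cong SL_2(7)$.

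The transvections of all the groups $\hat H$ form one $g$-invariant class $\TC$ of $L$. Let $\sigma$ be the value of $\tau$ on $\TC$. Each non-trivial character of a line of $\hat H$ has multiplicity
$$m=d(1-\sigma)/q^2$$
in $V$. The trivial character has multiplicity $m+\sigma d$, so $\sigma\geq-1/3$.

If $\sigma\neq0$, no element of $\TC$ is conjugate to a proper scalar multiple of itself. Each root element then has a unique lift in $\TC$. These lifts are multiplicative on lines, and they define a lifting of the root subgroups.

\begin{lemma}\label{pair}
Let $P,P'$ be eigenprojections of distinct root subgroups $X,Y$ of $\hat H$. If $\sigma\neq0$, assume that they belong to non-trivial characters. Then $\|PP'\|_1\leq\frac34\Tr(P)$.
\end{lemma}

\begin{proof}
Both projections have rank $qm$. A root subgroup of $\hat H$ collinear with $X$ has each character with multiplicity $m$ on $PV$, and likewise for $Y$ and $P'V$. In particular, $\|PP'\|_1=m$ for a collinear pair.

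1) Let the pair be special. Then $Z=[X,Y]$ is collinear with both $X$ and $Y$. The space $[V,Z]$ is a sum of $(q-1)m$ irreducible $\langle X,Y\rangle$-modules of dimension $q$. In each of them, the inner product of unit eigenvectors of $X$ and $Y$ has modulus $q^{-1/2}$. Hence
$$\|PP'\|_1=(q-1)m/\sqrt q+m_0,\qquad m_0=\Tr(PP'|_{V^Z})\leq m.$$
This suffices if $q\geq3$.

For $q=2$ it is enough to show that $m_0\leq3m/4$. Let $x,y,z$ generate $X,Y,Z$, and put $u=xy$. Inside $SL_4(2)$, the group $H$ acts naturally on a subgroup $E\cong2^3$ made up of root subgroups, and $[E,u]$ is a line. The group $\tilde E$ is abelian, since each line lifts. Lemma \ref{nu}(iii) with $A=\tilde E$ gives $|\tau(u)|\leq(1+3\sigma)/4$. Now $m_0=\frac18\Tr((1+z)(1\pm x)(1\pm y))$, with both signs negative if $\sigma\neq0$. Therefore
$$m_0\leq\tfrac d8\left(1-3\sigma+2|\tau(u)|\right)\leq\tfrac{3d}{16}(1-\sigma)=\tfrac34m.$$

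2) Let the pair be opposite. Then $\langle X,Y\rangle\cong SL_2(q)$ acts naturally on a line $R$. This line contains a root subgroup collinear with $X$ and one collinear with $Y$. So the ranks $a,a'$ of $P,P'$ on $V^R$ are at most $m$.

If $1\neq x\in X$ and $1\neq y\in Y$, then $xy$ fixes no non-trivial character of $R$, and so has trace $0$ on $[V,R]$. Hence $(P-1/q)(P'-1/q)$ has trace $0$ on $[V,R]$, a space of dimension $(q^2-1)m$. It follows that
$$\Tr(PP')\leq\frac{a+a'}2+\frac{2qm-a-a'}q-\Bigl(1-\frac1{q^2}\Bigr)m\leq\Bigl(2-\frac2q+\frac1{q^2}\Bigr)m.$$
For $q\geq3$ this is at most $\frac{13}{27}\Tr(P)$, and Lemma \ref{avg}(ii) applies. For $q=2$ it equals $\frac58\Tr(P)$, and Lemma \ref{s3} applies.
\end{proof}

\begin{propo}
In Class I we have $|\tau(g)|\leq3/4$.
\end{propo}

\begin{proof}
1) Suppose that $\sigma=0$. Choose a root subgroup $X$ with $Y=X^g\neq X$. If the pair is not orthogonal, apply Lemmas \ref{avg}(ii) and \ref{pair} to each eigenprojection of $\tilde X$, and sum.

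If the pair is orthogonal, let $x\in\tilde X\setminus Z(L)$ and $w=x^{-1}x^g$. In the $A_3$-subgroup, let $X,Y$ belong to the roots $e_1-e_2$ and $e_3-e_4$. Then $w$ maps the root subgroup of $e_2-e_4$ to a collinear one, so $|\tau(w)|\leq1/q$ by Lemma \ref{nu}(iii). Hence
$$\EE_{x\in\tilde X}\tau(x^{-1}x^g)\leq(2q-1)/q^2.$$
For $q\geq3$ we are done by Lemma \ref{avg}(i). For $q=2$ we are done by Lemma \ref{nu}(iii) if $\tilde X$ and $\tilde Y$ commute. If they do not, then $\tau(w)=0$, and Lemma \ref{avg}(i) gives $|\tau(g)|^2\leq1/2$.

2) Suppose that $\sigma\neq0$. We first show that the lifting is good. The root subgroups collinear with $X$ span $M$. So if $u\in\tilde Q$ and $\bar u\notin Z(Q)$, one of them, say $Y$, satisfies $[Y,\bar u]=X$. Uniqueness of lifts in the line $XY$ gives $[\hat Y,u]=\hat X$. Thus $u$ is conjugate on $PV$ to a proper scalar multiple of itself, and $\phi(u)=0$.

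We claim that $|\phi(h)|\leq3/4$ for all $h\in g^L$ with $\bar h\notin Z(Q)$. By Lemmas \ref{fixed} and \ref{pair}, we may assume that $Y=X^h$ is orthogonal to $X$. For $1\neq y\in\hat Y$, one sees in the $A_3$-subgroup that $|[M,y]|\geq q^2$. So $|\phi(y)|\leq1/q$ by Lemma \ref{fixed}, and
$$|\phi(h)|\leq\Tr(PP^h)/\Tr(P)\leq\EE_{y\in\hat Y}|\phi(y)|\leq(2q-1)/q^2\leq3/4.$$

3) By (\ref{mean}), only the case where $\bar g$ is conjugate into $Z(Q)$ remains. If $Z(Q)=X$, we may take $g\in\TC$. The terms of (\ref{mean}) with $h\in\hat X$ add up to $-1$, so $-1/3\leq\sigma\leq3/4$. For $F_4(2^f)$ and $G_2(3^f)$, Lemma \ref{crit}(iii) applies, since $\alpha(\bar g)\leq8$, resp.\ $\alpha(\bar g)\leq5$, by \cite[Theorem 5.1]{GS}.

Let $S=Sp_{2n}(2^f)$, with symplectic module $N$. Root subgroups correspond to totally isotropic $2$-spaces $\ell$, with $Z(Q)=\{x\mid[N,x]\subseteq\ell\}$ and $M\cong\ell\otimes(\ell^\perp/\ell)$. In (\ref{mean}), fix $g$ and conjugate $P$ instead. The terms not yet bounded are those with $\ell\supseteq I:=[N,\bar g]$. As $n\geq3$, these account for at most half of the $\ell\subseteq I^\perp$. For the other $\ell\subseteq I^\perp$, the element $\bar g$ centralizes $\ell$, so $[M,g]$ is trivial or of order at least $q^2$. By Lemma \ref{fixed} the corresponding terms have modulus at most $1/2$. Hence $|\tau(g)|\leq3/4$.
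\end{proof}

\subsection{Groups in Class II}
Let the natural module be defined over $\FF_s$, where $s=q$ or $q^2$, and carry an alternating, resp.\ skew-Hermitian, form. The root subgroups are the groups $X_v$ of transvections $x\mapsto x+a(x,v)v$, with $v$ isotropic and $a\in\FF_q$. Two of them either commute or are opposite. Put $\beta=2/q$ in the symplectic case and $\beta=(q+1)/q^2$ in the unitary case.

There is a good lifting. This is clear if $p\nmid|Z(L)|$, so only $S=PSU_6(2)$ needs comment. There, any two root subgroups lie in a natural subgroup $SU_4(2)$, which lifts to $L$ because it lies in $SU_5(2)$. Since $C_S(X)=2^{1+8}{:}SU_4(2)$ is perfect, its preimage centralizes $\tilde X$, so the lift of $X$ does not depend on the choice of $SU_4(2)$. The action of $\tilde Q$ on $PV$ defines a $C_S(X)$-invariant commutator form on the irreducible module $M$. It is non-zero, as one sees in $SU_4(2)$, and hence non-degenerate.

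\begin{propo}
In Class II we have $|\tau(g)|\leq3/4$.
\end{propo}

\begin{proof}
1) Let $X=X_e$. The normalizer of $X$ acts semilinearly on $M$, an $\FF_s$-space of dimension at least $2$. So Lemma \ref{fixed} gives
\begin{equation}\label{f2}
|\phi(h)|\leq s^{-1/2}\quad\text{if $X^h=X$ and $\bar h\notin X$.}
\end{equation}
Let $Y=X_z\neq X$ commute with $X$. The characters of $\langle\hat X_v\mid v\in\langle e,z\rangle\rangle$ correspond to quadratic, resp.\ Hermitian, forms $\kappa$ on $\langle e,z\rangle$, the value $\kappa(v)$ determining the restriction to $\hat X_v$. Those occurring in $PV$ have $\kappa(e)\neq0$. For them, $\kappa(z+ce)$ takes any given value for at most $\beta s$ elements $c\in\FF_s$. Since $\tilde Q$ preserves $PV$ and is transitive on the vectors $z+ce$, we get
\begin{equation}\label{c2}
\Tr(PP')\leq\beta\,\Tr(P)\quad\text{for every eigenprojection $P'$ of $\hat Y$.}
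\end{equation}
Let $E_Y$ be the projection onto $[V,\hat Y]$, and put $\eps=\tau(E_Y)$. We give one argument for large $\eps$ and another for small $\eps$.

2) The automorphism $\bar g$ is induced by a semilinear map $\gamma$. The conditions $(v,v)=(v,\gamma v)=0$ amount to $f$, resp.\ $3f$, homogeneous quadratic equations in $2nf$ variables over $\FF_p$. By the Chevalley--Warning theorem, some $X$ commutes with $X^g$. We may assume $\bar g\notin X$, as otherwise we can replace $X$ by another root subgroup commuting with it. Summing over the eigenspaces of $\hat X$, we find from (\ref{f2}), (\ref{c2}) and Lemma \ref{avg}(ii) that
\begin{equation}\label{large}
1-|\tau(g)|\geq\eps\cdot\min\{1-s^{-1/2},\ 1-\beta\}.
\end{equation}
If only one non-trivial character of $\hat X$ occurs in $V$, then $1-\beta$ can be replaced by $2(1-\beta)$, because $\tau((1-P)(1-P^g))=1-2\eps+\tau(PP^g)$.

3) On the other hand, it suffices to find $P$ such that
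\begin{equation}\label{opp}
\|PP^h\|_1\leq\tfrac34\Tr(P)\quad\text{whenever $h\in g^L$ and $X^h$ is opposite to $X$.}
\end{equation}
Indeed, all terms of (\ref{mean}) with $\bar h\notin X$ then have modulus at most $3/4$. If there are terms with $\bar h\in X$, at least three times as many have $\bar h$ in another root subgroup commuting with $X$. The latter have modulus at most $1/\sqrt3$, and $(1+\sqrt3)/4<3/4$.

Let $\rho$ be the proportion of root subgroups opposite to $X$. The number $\theta=\phi(E_Y)$ is the same for all opposite $Y$, and $\Tr(PP^h)\leq\theta\,\Tr(P)$ in (\ref{opp}). So (\ref{opp}) holds if $\theta\leq9/16$, and by Lemma \ref{s3} also if $q=2$ and $\theta\leq5/8$. By Lemma \ref{avg}(iii), the average of $\phi(E_Y)$ over all $Y$ is $\eps$. Thus
\begin{equation}\label{theta}
\rho\theta+(1-\rho)\eta\leq\eps,
\end{equation}
where $\eta$ is any lower bound for $\phi(E_Y)$ over the $Y$ commuting with $X$. By (\ref{c2}), we may take $\eta=1-\beta$.

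4) Suppose that $S$ is symplectic with $q\geq5$, or unitary with $q\geq3$. Then $\beta$ and $s^{-1/2}$ are less than $1/2$. If $\eps\geq1/2$, use (\ref{large}). Otherwise (\ref{theta}) gives $\theta<1/2$.

Suppose that $S=PSU_n(2)$, so that $\beta=3/4$. If $\eps\geq1/2$, use the refined form of (\ref{large}). Otherwise, since $\rho\geq2/3$ and $\eta=1/4$, (\ref{theta}) gives $\theta\leq5/8$.

Finally let $S=PSp_{2n}(3)$, so that $\beta=2/3<\rho\leq27/40$. Assume that only one non-trivial character of $\hat X$ occurs. If $\eps\geq0.592$, use the refined form of (\ref{large}). Otherwise, note that the forms $\kappa$ in 1) have rank $1$, since a binary form of rank $2$ takes both values $\pm1$. So we may take $\eta=2/3$, and (\ref{theta}) gives $\theta<0.557<9/16$.

Assume that both non-trivial characters occur. If $\eps\geq3/4$, use (\ref{large}). Otherwise choose $P$ with $\tau(P)<3/8$. Since $N_S(X)=C_S(X)$, the $L$-conjugates of $P^h$ single out one eigenprojection of each root subgroup, and $\tilde Q$ is transitive on those belonging to subgroups opposite to $X$. The average of $\phi$ over all of them is $\tau(P)$. Hence $\phi(P^h)\leq\tau(P)/\rho<9/16$ in (\ref{opp}), as required.
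\end{proof}

\subsection{Groups of small rank and small groups}\label{small}
Let $S$ be $PSL_2(q)$ with $q\geq7$ and $q\neq9$, or $PSU_3(q)$ with $q\geq3$, or $Sp_4(2^f)$ with $f\geq2$. The generic character tables (the classical one for $SL_2(q)$, and \cite{SF}, \cite{E}) give $|\tau|\leq1/2$ on $L\setminus Z(L)$. As $|\bar g^S|\geq8$, Lemma \ref{crit}(ii) applies. If $S$ is sporadic, then $|\tau|<0.54$ on $L\setminus Z(L)$ by \cite[Theorem 3.1]{DHP}, and the same lemma applies since $|\bar g^S|\geq21$.

All the remaining cases appear in Table I, where a star means that $\bar g$ interchanges long and short root subgroups. For these groups, $\alpha\leq8$ for automorphisms of order $2$; outside types ${}^3D_4$ and ${}^2F_4$, also $\alpha\leq5$ for those of order $3$ (see \cite{GS}, and \cite{RZ} for the Tits group). Lemma \ref{crit}(iii) disposes of these elements. For all other $\bar g$, the number $c$ in the table bounds $|C_S(\bar g)|$. By Lemma \ref{crit}(i), only the degrees with $9d^2<16c$ are left.

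\medskip
\begin{center}
{\sc Table} I. The remaining groups.\\[2mm]
\begin{tabular}{|l|c|l|}\hline
$S$&$c$&degrees left\\ \hline
${}^2B_2(q)$&$q^2$&none: $d\geq(q-1)\sqrt{q/2}$\\
${}^2G_2(q)$, $q>3$&$q^3$&none: $d\geq q(q-1)$\\
${}^2F_4(q)$, $q>2$&$2q^{10}$&none: $d\geq(q^2-1)(q^3+1)\sqrt{q/2}$\\
$G_2(3^f)^*$&$q^4$&none: $d\geq q^3/2$\\
$F_4(2^f)^*$&$q^{15}$&$52$ if $q=2$; otherwise $d\geq q^{10}$\\
$\AAA_5$&$5$&$2$\\
$\AAA_6$&$5$&none: $d\geq3$\\
$\AAA_7$&$12$&$4$\\
$PSL_3(4)$&$16$&none: $d\geq6$\\
$PSU_4(3)$, $3\mid|Z(L)|$&$1152$&$6,15,21,36,45$\\
$G_2(4)$&$1536$&$12$\\
${}^3D_4(2)$&$12096$&$26,52$\\
${}^2F_4(2)'$&$1280$&$26,27$\\ \hline
\end{tabular}
\end{center}
\medskip

The degrees come from \cite{Atlas}, \cite{LaS}, \cite{Lu}. The centralizer orders for Suzuki and Ree groups are well known (see \cite{Sh} for ${}^2F_4$), and those for individual groups are in \cite{Atlas}. For $PSU_4(3)$, note that $\bar g^2\in S$, because no element of order $4$ in $\Out(S)$ preserves a quotient of order $3$ of the multiplier. In the starred cases, the Lang--Steinberg theorem embeds $C_S(\bar g)$ in the Ree group over $\FF_{p^e}$, for an odd divisor $e$ of $f$. If $e<f$, that group has order less than $q^{7/2}$, resp.\ $q^{13}$. If $e=f$, then $C_S(\bar g)$ contains and centralizes $\bar g^2\neq1$, and the stated bound follows.

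In each of the degrees left, except degree $2$ for $\AAA_5$, the values in \cite{Atlas} satisfy $|\tau|\leq1/2$ on $L\setminus Z(L)$, and Lemma \ref{crit}(ii) applies. In degree $2$, the element $g$ is a scalar multiple of an element of $SL_2(5)$, so $|\Tr(g)|\in\{0,1,(\sqrt5\pm1)/2\}$. This completes the proof of Theorem \ref{main3}. \hfill$\Box$

\section{Groups generated by elements of bounded deviation or age}
In \S\S4.1 and 4.2 we prove Theorem \ref{main2}. Let $\XC$ be the given generating set. Since $d>2C$, we have $|\tau(g)|>3/4$ for all $g\in\XC$.

\subsection{The imprimitive case}
Suppose that $G$ is imprimitive. Choose an orthogonal decomposition $V=V_1\oplus\dots\oplus V_m$, $m>1$, whose summands are permuted primitively. If $g\in\XC$ moves $\mu$ summands, then $\nu(g)\geq\mu\dim V_1$, so $\mu<m/4$.

By \cite[Theorem 2]{LS}, a primitive group of degree $m$ and minimal degree less than $m/3$ lies between $\AAA_n^r$ and $\SSS_n\wr\SSS_r$, acting on $r$-tuples of $k$-sets. An element that permutes the coordinates non-trivially moves at least half of the tuples. So the image of $\XC$ lies in the base group, and primitivity forces $r=1$ and allows us to take $k<n/2$.

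A permutation sending $i$ to $j\neq i$ moves every $k$-set containing exactly one of $i,j$. Hence some $g\in\XC$ satisfies
\begin{equation}\label{sets}
\nu(g)\geq2\tbinom{n-2}{k-1}\dim V_1.
\end{equation}
Since $\nu(g)\leq C/2<d/4$, we get $8k(n-k)<n(n-1)$. Thus $n\geq9$, and (b) holds.

\subsection{The primitive case}
Now all normal subgroups of $G$ act homogeneously, and the abelian ones are central. Let $g\in\XC$.

The Fitting subgroup $F$ has class at most $2$ and centre $Z(G)$, so $\tau$ vanishes on $F\setminus Z(G)$. By Lemma \ref{avg}(i), $g$ centralizes $F/Z(G)$. Since $\tau(g)\neq0$, no commutator $[u,g]$ is a non-trivial scalar. So $g$ centralizes $F$, and therefore $F=Z(G)$.

Let $L_1,\dots,L_k$ be the components of $G$. Then $V=V_1\otimes\dots\otimes V_k\otimes W$, with $L_i$ irreducible on $V_i$ and trivial on the other factors. If $L_i^g\neq L_i$, then Lemma \ref{avg}(i) gives
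$$|\tau(g)|^2\leq\EE_{x\in L_i}|\tau(x)|^2=(\dim V_i)^{-2}\leq1/4,$$
a contradiction. So each $L_i$ is normal in $G$, and $g=g_1\otimes\dots\otimes g_k\otimes g_W$, where each $g_i$ is unitary, normalizes $L_i$, and has normalized trace of modulus greater than $3/4$.

For each $i$, some $g\in\XC$ has $g_i$ non-scalar. By Theorem \ref{main3}, $(L_i,V_i)$ is as in (a). If $L_i\cong SL_2(5)$, then
$$C\geq d_2(g)^2\geq d\left(2-(1+\sqrt5)/2\right)=d/\omega.$$
As $F=Z(G)$, the group $G/Z(G)$ embeds in $\prod_i\Aut(L_i)$. So $W$ is an irreducible projective module for a subgroup of the abelian group $\prod_i\Out(L_i)$. Such a module is monomial, and primitivity gives $\dim W=1$. This proves Theorem \ref{main2}. \hfill$\Box$

\subsection{Proof of the bound in Theorem \ref{main1}}
\begin{lemma}\label{square}
In Theorem \ref{main2}, assume that {\rm(b)} holds, or that {\rm(a)} holds with no $L_i\cong SL_2(5)$. If $\nu(g)\leq2R$ for all $g\in\XC$, then $d\leq\lfloor R\rfloor^2$, or Theorem \ref{main1}{\rm(ii)} holds, or Theorem \ref{main1}{\rm(iii)} holds with $R$ in place of $C/4$.
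\end{lemma}

\begin{proof}
In case (b), (\ref{sets}) gives $\binom{n-2}{k-1}\dim V_1\leq\lfloor R\rfloor$. For $k=1$ this is (iii). For $k\geq2$ we have
$$\tbinom nk\big/\tbinom{n-2}{k-1}=\frac{n(n-1)}{k(n-k)}\leq n-2\leq\tbinom{n-2}{k-1},$$
so $d\leq\lfloor R\rfloor^2$.

In case (a), Proposition \ref{alt} and Lemma \ref{nu}(ii) give $d/\dim V_i\leq\lfloor R\rfloor$ for each $i$. If $k\geq2$, then $d\leq(d/\dim V_1)(d/\dim V_2)\leq\lfloor R\rfloor^2$. If $k=1$, then by Proposition \ref{alt} either (ii) holds or $\lceil\sqrt d\,\rceil\leq R$.
\end{proof}

Assume that neither (ii) nor (iii) of Theorem \ref{main1} holds.

1) Suppose that $d>2C$. By Lemma \ref{square} with $R=C/4$, we may assume that Theorem \ref{main2}(a) holds with some $L_i\cong SL_2(5)$. Then $d$ is even and at most $\omega C$, which suffices for $C\geq8$. If $C<8$, there is no alternating factor, since it would give $\nu(g)\geq4$ for some $g\in\XC$. So $d$ is a power of $2$ not exceeding $\omega C$, and again $d\leq\fl(C)$.

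2) Suppose that $d\leq2C$. Then $d\leq\fl(C)$, unless $C<16/\omega$ and $9\leq d\leq12$. In that case $\Delta(g)<3.06$ on $\XC$, and we reach a contradiction by following the case division of \cite[\S4]{GT}.

If $G$ is imprimitive, choose summands that are permuted primitively. They have dimension $1$, and some generator induces a transposition or a $3$-cycle on them. By Jordan's theorem, (iii) holds.

If $G$ is primitive and tensor decomposable, then $V$ has a tensor indecomposable factor of dimension $3$, $5$ or $6$. By \cite[Theorem 1.3]{GT}, non-scalar elements on this factor have $\Delta\geq3-\sqrt3$, $2$, $2$, respectively. So some generator has $\Delta\geq9-3\sqrt3>3.8$ on $V$. The same bound holds in the tensor induced and extraspecial cases \cite[\S\S4.3, 5.2]{GT}. Finally, for almost quasi-simple $G$ with $9\leq d\leq12$, the computations in \cite[\S\S3.2--3.5]{GT} give $\Delta\geq4$ on $G\setminus Z(G)$ unless (ii) holds. \hfill$\Box$

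\subsection{Proof of the bound in Corollary \ref{main4}}
Put $T=\lfloor2A\rfloor\geq10$ and $C=2.9\pi A$. By \cite[Proposition 2.17(iii)]{GT} we have $d_2(g)^2\leq2.9\pi\cdot\age(g)$ for all unitary $g$, so the generators satisfy $d_2(g)^2\leq C$. Suppose that $d>T^2$. Then $d\geq T^2+1>2.9\pi(T+1)>2C$, and Theorem \ref{main2} applies.

If some $L_i\cong SL_2(5)$, the eigenvalues of some generator fall into $d/2$ pairs with ratio $e^{2\pi i/5}$. This gives $A\geq d/10$, contrary to $d>2C$. By Lemma \ref{nu}(i), we can now apply Lemma \ref{square} with $R=2A$. \hfill$\Box$

\subsection{Extremal examples}
Let $D_m$ be the $m$-dimensional deleted permutation module of $\SSS_{m+1}$. We generate symmetric groups by their transpositions, and $SL_2(5)<GL_2(\CC)$ by its elements of trace $(1+\sqrt5)/2$.

The group $\SSS_{m+1}\times\SSS_{m+1}$ on $D_m\otimes D_m$, taken from \cite[Example 4.2]{GT}, has $d=m^2$. Its generators have $d_2^2=4m$ and age $m/2$. Take $m=\lfloor C/4\rfloor$, resp.\ $m=\lfloor2A\rfloor$.

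The group $SL_2(5)\times\SSS_{m+1}$ on $\CC^2\otimes D_m$ has $d=2m$, and its generators have $d_2^2=2m/\omega$ or $8$. For $C\geq8$, take $m=\lfloor\omega C/2\rfloor$.

The central product of $j$ copies of $SL_2(5)$ on $(\CC^2)^{\otimes j}$ has generators with $d_2^2=2^j/\omega$. Take $j=3$ if $4\leq C<16/\omega$, and $j=4$ if $16/\omega\leq C<8$.

Thus the dimensions $\fl(C)$ and $\lfloor2A\rfloor^2$ are always attained. None of the groups attaining them satisfies (ii). For these groups, (iii) would give a composition factor $\AAA_k$ with $k\geq8$ and $k\mid d$. This is impossible, since for $m>1$ the number $m+1$ divides neither $m^2$ nor $2m$. This completes the proofs of Theorem \ref{main1} and Corollary \ref{main4}.

\end{document}
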